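# Binary orthogonal arrays attaining the Rao bound: a proof of the Mukerjee–Kageyama conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a binary orthogonal array of strength $t\ge4$ attains the Rao bound only if it is equivalent to the even-weight code of length $t+1$, the dual Golay code, or the extended Golay code. This proves a conjecture of Mukerjee and Kageyama (1994). It also completes the determination of the parameters of tight designs of strength at least four in all Hamming schemes. The proof is elementary and uses no computer calculation.

## 1. Introduction

An *orthogonal array* $\mathrm{OA}(N,n,q,t)$, with $n\ge t$, is an $N\times n$ array over $q$ symbols in which any $t$ columns contain every $t$-tuple equally often. Equivalently, it is a $t$-design in the Hamming scheme $H(n,q)$. Rao [15] proved a lower bound for $N$, which for $q=2$ reads
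$$
N\ge\sum_{l=0}^e\binom nl\quad(t=2e),\qquad N\ge2\sum_{l=0}^e\binom{n-1}l\quad(t=2e+1).
$$
An array attaining Rao's bound is called *tight*, or *complete*.

Tight binary arrays of strength 2 or 3 are equivalent to Hadamard matrices, so the classification problem concerns $t\ge4$. A linear tight array of even strength is the dual of a perfect code, and perfect codes over finite fields were classified by van Lint and Tietäväinen [16]. That classification does not apply to nonlinear arrays, for which $N$ is not known in advance to be a power of 2.

### Previous results

- For $q\ge3$ the problem is solved. Hong [8] excluded $t\ge6$. Noda [12, 13] and Gavrilyuk, Suda and Vidali [6] settled $t=4,5$. The only parameters are $(N,n,q,t)=(243,11,3,4)$ and $(729,12,3,5)$.
- For $q=2$ and $t=4,5$, only $n=t+1$ occurs [12, 13].
- For $q=2$, Mukerjee and Kageyama [11] settled $t=6,7$. For $8\le t\le13$ they excluded $t+1<n\le10^9$.

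Mukerjee and Kageyama conjectured that **for every $t\ge8$, a tight $\mathrm{OA}(N,n,2,t)$ exists only if $n=t+1$.** Gavrilyuk and Suda [5, §1] record the results above as the state of the problem in December 2025. To our knowledge, the conjecture had not been proved for any single $t\ge8$. The analogous problem for block designs was settled by Xiang [17].

### New results

Two binary arrays are *equivalent* if they differ by permuting rows, permuting columns, and exchanging the two symbols within columns.

**Theorem.** *Let $t\ge4$. Up to equivalence, the tight binary orthogonal arrays of strength $t$ are:*

1. *the even-weight code of length $t+1$;*
2. *for $t=6$, the dual of the binary Golay code, with $(N,n)=(2048,23)$;*
3. *for $t=7$, the extended binary Golay code, with $(N,n)=(4096,24)$.*

The cases $t\ge8$ are new. Together with the results for $q\ge3$, the theorem gives the following.

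**Corollary A.** *For $q\ge2$ and $t\ge4$, a tight $\mathrm{OA}(N,n,q,t)$ exists if and only if $(N,n,q,t)$ is one of*
$$(2^t,t+1,2,t),\quad(2048,23,2,6),\quad(4096,24,2,7),\quad(243,11,3,4),\quad(729,12,3,5).$$

It also determines the cases of equality in Delsarte's bound for binary codes with few distances.

**Corollary B.** *Let $2\le e\le n/2$. A binary code of length $n$ with at most $e$ nonzero distances and $\sum_{l\le e}\binom nl$ words exists if and only if $n=2e+1$ or $(n,e)=(23,3)$.*

### Method

We start from the idea that Bannai, Bannai and Bannai [1] apply to tight relative 2-designs, and which goes back to Delsarte [3]. Tightness makes an evaluation matrix with orthogonal columns square, so its rows are orthogonal too. This determines the distances, produces a coherent configuration, and imposes integrality conditions (§2).

To exploit these conditions for all strengths $2e$ at once, we show in §3 that $n-2e-1$ is divisible by a power of 2 exponential in $e$. For even $e$, a divisibility argument then finishes the proof (§4). For odd $e$, we prove congruences for one eigenvalue of the configuration (§5) and use them to construct an integer strictly between 0 and 1 (§6).

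The last step is in the spirit of Runge's method and of the auxiliary function in [17]. The study of prime factors of the zeros of the Lloyd polynomial is familiar from perfect codes [16].

**Notation.** We write $\nu_p$ for the $p$-adic valuation, $\nu=\nu_2$, and $x^{\underline r}=x(x-1)\cdots(x-r+1)$. The symbol $[\xi^e]$ extracts a coefficient. Put
$$L=\operatorname{lcm}(1,2,\dots,e).$$
We use Hanson's bound $L<3^e$ [7].

## 2. The square evaluation matrix

In §§2–6, $C$ is the family of rows of a tight binary array of strength $2e$, where $e\ge2$ and the symbols are $\pm1$. Thus $n\ge2e$ and $N=\sum_{l\le e}\binom nl$.

Define the Krawtchouk polynomials by $\sum_lK_l(x)\xi^l=(1-\xi)^x(1+\xi)^{n-x}$. The polynomial $K_l$ has degree $l$ and leading coefficient $(-2)^l/l!$. The Lloyd polynomial is
$$
\Psi(x)=\sum_{l=0}^eK_l(x)=[\xi^e]\,(1-\xi)^{x-1}(1+\xi)^{n-x}.\tag{1}
$$
It satisfies $\Psi(0)=N$ and $\Psi(n+1-x)=(-1)^e\Psi(x)$.

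The next lemma is essentially known. Part (a) is due to Delsarte [3], the determinant condition in (b) is of the kind used in [2], and the numbers in (c) are Larman–Rogers–Seidel ratios [9, 14].

**Lemma 1.**

(a) *The zeros $x_1,\dots,x_e$ of $\Psi$ are distinct positive integers. They are exactly the distances between different rows.*

(b) *Put $x_0=0$. The determinant of the integer matrix $Q=(K_l(x_i))_{0\le i,l\le e}$ divides $N^{e+1}$.*

(c) *For $1\le i\le e$, the number $\prod_{1\le j\le e,\ j\ne i}x_j/(x_j-x_i)$ is an integer.*

(d) *Every $x_i$ is even, and $n$ is odd.*

*Proof.* For $S\subseteq\{1,\dots,n\}$ let $\chi_S(u)=\prod_{a\in S}u_a$. Let $H=(\chi_S(u))$, with $u\in C$ and $|S|\le e$. Strength $2e$ gives $H^{\mathsf T}H=NI$. Since $H$ is square, also $HH^{\mathsf T}=NI$.

We have $\sum_{|S|=l}\chi_S(u)\chi_S(v)=K_l(d(u,v))$, where $d$ is the Hamming distance. Hence the matrices
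$$E_l=N^{-1}\big(K_l(d(u,v))\big)_{u,v\in C}\qquad(0\le l\le e)$$
are mutually orthogonal projections of ranks $\binom nl$, and their sum is $I$. In particular $\Psi(d(u,v))=0$ for different rows $u,v$. So there are no repeated rows, and there are at most $e$ nonzero distances.

The $e+1$ independent matrices $E_l$ lie in the span of the $0/1$ distance matrices $A_0=I,A_1,\dots$. There are therefore exactly $e$ nonzero distances, which proves (a). Moreover, the $A_i$ and the $E_l$ span the same space.

Write $A_i=\sum_lP_{li}E_l$. Then $PQ=NI$. The $P_{li}$ are thus rational eigenvalues of integer matrices, so they are integers. This proves (b).

Let $\ell(x)=\prod_{1\le j\le e,\,j\ne i}(x_j-x)/(x_j-x_i)$. It has degree $e-1$, so the matrix $(\ell(d(u,v)))=A_i+\ell(0)I$ is a combination of $E_0,\dots,E_{e-1}$. Hence $\ell(0)=-P_{ei}$, which proves (c).

The matrix $((-1)^{d(u,v)})$ has rank one and is a combination of the $E_l$. Since $\binom nl>1$ for $1\le l\le e$, it is a multiple of $E_0$. All its entries therefore equal 1, and all distances are even. As $n+1-x_1$ is also a zero of $\Psi$, $n$ is odd. ∎

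Put
$$h=\frac{n+1}2,\qquad \varepsilon=n-2e-1,\qquad\text{so that}\quad h=e+1+\frac\varepsilon2.$$
By Lemma 1(d), $\varepsilon\ge0$. **In §§3–6 we assume $\varepsilon>0$.** Our aim is to show that $(n,e)=(23,3)$.

**Lemma 2.** *Let $p$ be a prime and let $1\le j\le(e+1)/2$. If $\delta=\nu_p(h-j)-\nu_p(L)$ is positive, then $N\equiv2^{2j-1}\pmod{p^\delta}$.*

*Proof.* Put $m=2(h-j)$, so that $n=m+(2j-1)$. For $1\le i\le e$, the number $\binom mi=\frac mi\binom{m-1}{i-1}$ is divisible by $p^\delta$. Vandermonde's identity gives $\binom nl\equiv\binom{2j-1}l\pmod{p^\delta}$ for $l\le e$. Now sum over $l$ and use $2j-1\le e$. ∎

## 3. The prime 2

Write $x_i=2w_i+2$ with $w_i\in\mathbb Z$, for $1\le i\le e$.

**Lemma 3.** *All $w_i$ are nonzero. With $\sigma=\sum_i\nu(w_i)$, we have*
$$\nu(\varepsilon)=e+1+\nu(e)+\sigma.$$
*Moreover, $\nu(h-j)\le\nu(L)$ for $1\le j\le e$.*

*Proof.* By (1), $\Psi(1)=\binom{n-1}e$ and $\Psi(2)=\binom{n-2}e-\binom{n-2}{e-1}$. Therefore
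$$\frac{\varepsilon}{n-1}=\frac{\Psi(2)}{\Psi(1)}=\prod_{i=1}^e\frac{2w_i}{2w_i+1}.$$
So all $w_i\ne0$, and $\nu(\varepsilon)=\nu(n-1)+e+\sigma$. Since $\nu(\varepsilon)>\nu(n-1)$, we have $\nu(n-1)=\nu(n-1-\varepsilon)=\nu(2e)$. This gives the formula.

In particular $2^e$ divides $\varepsilon/2$. Hence $\nu(h-j)=\nu(e+1-j)\le\nu(L)$. ∎

For odd $e$ we need a stronger bound. We obtain it by comparing the $w_i$ with $0,1,\dots,e-1$, which are their values when $\varepsilon=0$.

**Lemma 4.** *If $e\ge7$ is odd, then $\nu(\varepsilon)\ge2e$. If $e=5$, then $\nu(\varepsilon)\ge9$.*

*Proof.* Let $e=2s+1\ge5$. By Lemma 3, we must show that $\sigma\ge e-1$ for $e\ge7$, and that $\sigma\ge3$ for $e=5$.

*Step 1: an expansion.* From (1),
$$\Psi(2w+2)=[\xi^e]\,(1-\xi)(1+\xi)^{n-2}\Big(1-\frac{4\xi}{(1+\xi)^2}\Big)^w=\sum_{i=0}^e(-4)^{e-i}c_i\binom w{e-i}.$$
Here $c_0=1$, and for $i\ge1$,
$$c_i=[\xi^i]\,(1-\xi)(1+\xi)^{\varepsilon+2i-1}=\frac{\varepsilon}{i!}\prod_{l=i+1}^{2i-1}(\varepsilon+l).$$
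Consequently $f(w)=\prod_i(w-w_i)$ satisfies $f(w)=w^{\underline e}+g(w)$, where
$$g(w)=\sum_{i=1}^ea_i\,w^{\underline{e-i}},\qquad a_i=(-4)^{-i}\binom ei\,\varepsilon\prod_{l=i+1}^{2i-1}(\varepsilon+l).$$
By Lemma 3, $\nu(\varepsilon+l)=\nu(l)$ for $1\le l<2e$. Also $\nu((2i)!/i!)=i$. So the product in $a_i$ has valuation $i-1-\nu(i)$. Since $\nu(\varepsilon)=e+1+\sigma$, we obtain
$$\nu(a_{e-r})\ge\sigma+r-\nu(e-r)\qquad(0\le r<e).\tag{2}$$

*Step 2: counting zeros divisible by $2^b$.* Let $\mu_b$ be the number of $w_i$ divisible by $2^b$. Then $\mu_0=e$ and $\sigma=\sum_{b\ge1}\mu_b$. The corresponding count for the zeros of $w^{\underline e}$ is $e_b=\lceil e/2^b\rceil$. Define $m\ge2$ by $2^m<e<2^{m+1}$.

Suppose that $\mu_{b+1}\ne e_{b+1}$ for some $0\le b\le m-1$, and take the least such $b$. We claim that $b=m-1$ and $e=2^m+1$.

Put $V=\sum_{c=1}^b\mu_c=\sum_{c=1}^be_c$, so that $V\le\sigma$. Considering one linear factor at a time, we see that $2^{-V}f(2^b\xi)$ and $2^{-V}(2^b\xi)^{\underline e}$ lie in $\mathbb Z[\xi]$. Their reductions modulo 2 are
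$$\xi^{\mu_{b+1}}(\xi+1)^{e_b-\mu_{b+1}}\qquad\text{and}\qquad\xi^{e_{b+1}}(\xi+1)^{e_b-e_{b+1}}.$$
These two polynomials are different. Since $0\le\mu_{b+1}\le e_b$ and $e_{b+1}=\lceil e_b/2\rceil$, they have a common factor of degree
$$e_b-|\mu_{b+1}-e_{b+1}|\ \ge\ \beta:=\lfloor e_b/2\rfloor.$$
Their difference therefore has degree at least $\beta$. So for some $j\ge\beta$, the coefficient of $\xi^j$ in $2^{-V}g(2^b\xi)$ is odd.

It follows that $[w^j]g$ has valuation $V-bj\le\sigma-b\beta$. This coefficient is an integer combination of the $a_{e-r}$ with $j\le r<e$. By (2), some $r$ with $\beta\le r<e$ satisfies $\nu(e-r)\ge b\beta+r$. As $\beta\ge2^{m-b-1}\ge m-b$, we get
$$m\ge\nu(e-r)\ge b\beta+r\ge(b+1)\beta\ge(b+1)(m-b)=m+b(m-1-b)\ge m.$$
Equality holds throughout. Thus $e-r=2^m$, $r=\beta=m-b$, and $b\in\{0,m-1\}$.

If $b=0$, then $r=\beta=m=s$ and $s+1=2^s$, which is impossible for $s\ge2$. Hence $b=m-1$, $r=1$ and $e=2^m+1$, as claimed.

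*Step 3.* If $e\ne2^m+1$, then
$$\sigma\ge\sum_{b=1}^me_b\ge e-e/2^m>e-2.$$
If $e=2^m+1$, then $\sigma\ge\sum_{b=1}^{m-1}(2^{m-b}+1)=e+m-4$. This is at least $e-1$ when $m\ge3$, and it equals 3 when $e=5$. ∎

## 4. Even $e$

**Proposition 5.** *The integer $e$ is odd.*

*Proof.* Suppose that $e=2r$. By (1), $\Psi(h)=[\xi^e](1-\xi^2)^{h-1}$, so
$$B:=\binom{h-1}r=|\Psi(h)|=\frac{2^e}{e!}\prod_{i=1}^e|h-x_i|.\tag{3}$$
In particular, no $x_i$ equals $h$. We show that $B$ divides $L$. Fix a prime $p$ and put $\lambda=\nu_p(L)=\lfloor\log_pe\rfloor$.

Suppose first that $\nu_p(h-j)\le\lambda$ for all $1\le j\le r$. Then $\nu_p(B)\le\lambda$, by the partial fraction identity
$$\frac1B=\sum_{j=1}^r(-1)^{r-j}\binom rj\frac j{h-j}.$$

Otherwise $p$ is odd by Lemma 3, and $p\nmid N$ by Lemma 2. By Lemma 1(b), $p$ does not divide
$$\det Q=(-2)^{e(e+1)/2}\prod_{0\le i<j\le e}\frac{x_j-x_i}{j-i}.$$
The valuation of a Vandermonde product is the sum, over $b\ge1$, of the number of pairs congruent modulo $p^b$. For a set of $e+1$ integers, this number of pairs is smallest exactly when the sizes of the residue classes differ by at most one. The set $\{0,\dots,e\}$ attains the minimum for every $b$, so $\{x_0,\dots,x_e\}$ must do so too.

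Hence at most $\lfloor e/p^b\rfloor+1$ of $x_1,\dots,x_e$ are congruent to $h$ modulo $p^b$. Their number is even, by the symmetry $x\mapsto2h-x$, so it is zero for $b>\lambda$. Thus $\nu_p\big(\prod_i(h-x_i)\big)\le\nu_p(e!)+\lambda$, and (3) gives $\nu_p(B)\le\lambda$.

We conclude that $B\le L<3^e$. However, Lemma 3 gives $h-1\ge e+2^{e+1}$. For $e=2$ this yields $B\ge10$. For $e\ge4$ it yields $B\ge\binom{h-1}2>4^e$. Both are contradictions. ∎

## 5. Odd $e$: congruences for an eigenvalue

From now on $e=2s+1$. By (1),
$$\psi(y):=\Psi(h-y/2)=[\xi^e]\,(1-\xi^2)^{h-1}\exp(y\operatorname{artanh}\xi).$$
Thus $\psi(0)=0$, so $h$ is one of the $x_i$. This zero is simple, and so
$$D:=\psi'(0)=\sum_{i=0}^s\frac{(-1)^i}{e-2i}\binom{h-1}i\ne0.$$
The polynomial $\psi(y)/(Dy)$ equals 1 at $y=0$ and vanishes at the other zeros of $\psi$. Its value at $y=2h$ is therefore the number in Lemma 1(c) for the zero $h$. Hence
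$$k:=\frac N{2hD}\in\mathbb Z.\tag{4}$$

If $e=3$, then $k=1-2h^2/(3h-4)$. Since $18h^2\equiv32\pmod{3h-4}$, the number $3h-4$ divides 32. As $h>4$, this forces $h=12$, that is, $n=23$.

It remains to exclude odd $e\ge5$. Put $\alpha=e/2$ and
$$k_j=(-1)^{j-1}2^{2j-1}\binom\alpha j\qquad(1\le j\le s+1).$$
These are integers, because $\sqrt{1+4\xi}$, and hence $(1+4\xi)^\alpha$, lies in $1+2\xi\,\mathbb Z[[\xi]]$.

**Lemma 6.** *For $1\le j\le s+1$, the number $L\,\dfrac{k-k_j}{h-j}$ is an integer.*

*Proof.* Let $p$ be a prime for which $\delta=\nu_p(h-j)-\nu_p(L)$ is positive. We must show that $k\equiv k_j\pmod{p^\delta}$. By Lemma 3, $p$ is odd, so $\alpha\in\mathbb Z_p$.

For $0\le i<j$ put
$$\Lambda_i=\prod_{0\le l<j,\ l\ne i}\frac{\alpha-l}{i-l}=(-1)^{j-1-i}\binom\alpha i\binom{\alpha-i-1}{j-1-i}\in\mathbb Z_p.$$
These are the values at $\alpha$ of the Lagrange basis polynomials for the nodes $0,\dots,j-1$. So $\sum_i\Lambda_i=1$. Write
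$$2hD\binom\alpha j=\sum_{i=0}^sT_i,\qquad T_i=(-1)^i\,\frac{h(h-1)\cdots(h-i)}{i!\,(\alpha-i)}\binom\alpha j.$$
For $0\le l\le s$ with $l\ne j$, we have $1\le|j-l|\le e$. Therefore
$$h-l\in(j-l)(1+p^\delta\mathbb Z_p).\tag{5}$$

*Terms with $i<j$.* Replacing $h$ by $j$ in $T_i$ gives $(-1)^{j-1}\Lambda_i$. By (5), $T_i\equiv(-1)^{j-1}\Lambda_i\pmod{p^\delta}$.

*Terms with $j\le i\le s$.* By (5), $h(h-1)\cdots(h-i)$ is a $p$-adic unit times $(h-j)\,j!\,(i-j)!$. Hence $T_i$ is a unit times
$$(h-j)\,\frac{\alpha^{\underline j}}{(\alpha-i)\,i^{\underline j}}=(h-j)\Big(\frac2{e-2i}+\sum_{l=0}^{j-1}\frac{\Lambda_l}{i-l}\Big).$$
The equality is the partial fraction expansion in the variable $i$. All the denominators $e-2i$ and $i-l$ lie in $\{1,\dots,e\}$. So $T_i\equiv0\pmod{p^\delta}$.

Summing gives $2hD\binom\alpha j\equiv(-1)^{j-1}\pmod{p^\delta}$. Multiply by the integer $k$, and use (4) and Lemma 2:
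$$k\equiv(-1)^{j-1}\binom\alpha jN\equiv k_j\pmod{p^\delta}.\qquad∎$$

## 6. Odd $e\ge5$: an integer between 0 and 1

Let $s\ge2$. Put
$$z=h-s-1,\qquad\eta=\frac sz,\qquad\rho=\frac{4^s(s!)^2}{e!}=\prod_{i=1}^s\frac{2i}{2i+1}\le\frac8{15}.$$
Since $z>\varepsilon/2$, Lemma 4 gives
$$z>256\quad(e=5),\qquad z>4^e/2\quad(e\ge7).\tag{6}$$
In particular $\eta<1/100$.

Define the quadratic polynomial
$$G(x)=2(s+1-x)(e-2x)-x(x-1)$$
and the rational number
$$X=\sum_{j=1}^{s+1}(-1)^{j-1}\binom s{j-1}G(j)\,\frac{k-k_j}{h-j}\;-\;\rho\Big(3z+1+\frac s2\Big).\tag{7}$$
We have
$$\frac{(s!)^2}{e!}=\int_0^1x^s(1-x)^s\,dx=\sum_{i=0}^s\binom si\frac{(-1)^i}{s+i+1},$$
so $L\rho$ is an even integer. Together with Lemma 6, this shows that
$$LX\in\mathbb Z.\tag{8}$$
We shall prove that $0<LX<1$.

### 6.1. The terms containing $k_j$

The polynomial $G$ is chosen so that these terms telescope. Put
$$b_j=\binom s{j-1}2^{2j-1}\binom\alpha j,\qquad\tau_j=j(j-1)b_j.$$
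Then $\tau_1=\tau_{s+2}=0$, and $\tau_j>0$ for $2\le j\le s+1$. Taking ratios of consecutive terms gives $\tau_{j+1}=2(s+1-j)(e-2j)b_j$. Hence $G(j)b_j=\tau_{j+1}-\tau_j$.

The terms of (7) containing the $k_j$ therefore add up to
$$W=-\sum_{j=1}^{s+1}\frac{\tau_{j+1}-\tau_j}{h-j}=\sum_{j=2}^{s+1}\frac{\tau_j}{(h-j)(h-j+1)}.$$
Each denominator in the last sum lies between $z^2$ and $(z+s)^2<(1.01z)^2$.

For a lower bound, note that $\tau_2=2s(4s^2-1)\ge\frac{15}2s^3$ and $\tau_3=(s-1)(e-4)\tau_2\ge\tau_2$.

For an upper bound, when $0\le i\le s$ we have $0<2^i\binom{s-1/2}i\le2^i\binom si\le3^s$, and so
$$\tau_{i+1}=e\,i\,4^i\binom si\binom{s-1/2}i\le e\,3^s\,i\,2^i\binom si.$$
Since $\sum_ii\,2^i\binom si=2s\,3^{s-1}$, we obtain
$$\frac{14s^3}{z^2}<W\le\frac{2es\,3^{e-2}}{z^2}.\tag{9}$$

### 6.2. The terms containing $k$

Since $\deg G=2\le s$, partial fractions show that the terms of (7) containing $k$ add up to
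$$U=\frac{(-1)^s\,s!\,k\,G(h)}{(h-1)(h-2)\cdots(h-s-1)}=\frac{(-1)^sk\,G(h)}{z\binom{h-1}s}.$$
Below, $O^*(a)$ denotes a real number of absolute value at most $a$.

**Lemma 7.** *We have*
$$U=\rho\left(3z+1+\frac s2+\frac{23s(s-1)}{120z}+O^*\Big(\frac{19s^3}{z^2}\Big)\right).$$

*Proof.* Put
$$r_i=\binom{h-1}{s-i}\Big/\binom{h-1}s=\frac{s^{\underline i}}{(z+1)\cdots(z+i)},$$
with $r_i=0$ for $i>s$. Define
$$F_0=\prod_{i=1}^s\frac{z+i+\frac12}{z+i}=\sum_{i=0}^s\binom{1/2}ir_i,\qquad F_1=\sum_{i=0}^s\frac{\binom{2h}{e-2i}}{\binom{2h}e},\qquad F_2=\sum_{i=0}^s\frac{(-1)^ir_i}{2i+1}.$$
The second form of $F_0$ is Vandermonde's identity for $\binom{z+s+1/2}{s}$. From Pascal's rule and the definitions,
$$N=\binom{2h}eF_1,\qquad\frac1{2h}\binom{2h}e=\rho\binom{h-1}s^2F_0,\qquad D=(-1)^s\binom{h-1}sF_2.$$
Substituting in (4) gives
$$U=\rho\,\frac{G(h)}z\cdot\frac{F_0F_1}{F_2}.\tag{10}$$

We now expand the three factors. First,
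$$r_1=\frac sz-\frac s{z^2}+O^*\Big(\frac s{z^3}\Big),\qquad r_2=\frac{s^{\underline2}}{z^2}+O^*\Big(\frac{3s^{\underline2}}{z^3}\Big),\qquad r_3=O^*\Big(\frac{s^{\underline3}}{z^3}\Big),$$
and $s+3s^{\underline2}+s^{\underline3}=s^3$. From $i=1$ on, the terms of the sums $F_0$ and $F_2$ alternate in sign and decrease in absolute value. Hence
$$F_0=1+\frac s{2z}-\frac{s^2+3s}{8z^2}+O^*\Big(\frac{\eta^3}2\Big),\qquad F_2=1-\frac s{3z}+\frac{3s^2+2s}{15z^2}+O^*\Big(\frac{\eta^3}3\Big).$$

The term $i=1$ of $F_1$ is
$$\theta=\frac{s(s+\frac12)}{(z+1)(z+\frac32)}\le\frac54\eta^2.$$
The ratios of consecutive terms decrease, so $1+\theta\le F_1\le1/(1-\theta)$. Also $0\le s(s+\frac12)/z^2-\theta\le\frac54\eta^2\cdot\frac5{2z}\le\frac{25}{16}\eta^3$. Thus
$$F_1=1+\frac{2s^2+s}{2z^2}+O^*(2\eta^3).$$

Let
$$\Phi=1+\frac{5s}{6z}+\frac{343s^2-3s}{360z^2}.$$
The displayed expansions of $F_0,F_1,F_2,\Phi$ are bounded in absolute value, term by term, by
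$$1+\tfrac12\eta+\tfrac13\eta^2+\tfrac12\eta^3,\qquad1+\tfrac54\eta^2+2\eta^3,\qquad1+\tfrac13(\eta+\eta^2+\eta^3),\qquad1+\eta+\eta^2,$$
respectively. Multiplying out and using $\eta<1/100$, we find
$$F_0F_1=1+\frac s{2z}+\frac{7s^2+s}{8z^2}+O^*(3.2\,\eta^3),$$
$$F_2\Phi=1+\frac s{2z}+\frac{7s^2+s}{8z^2}+O^*(1.1\,\eta^3).$$
As $F_2>0.99$, it follows that $F_0F_1/F_2=\Phi+O^*(5\eta^3)$.

Finally,
$$\frac{G(h)}{z^2}=3-\frac{2s-1}z-\frac{s(s+1)}{z^2}\in(0,3).$$
Therefore
$$\frac{G(h)}{z^2}\cdot\frac{F_0F_1}{F_2}=3+\frac{1+s/2}z+\frac{23s(s-1)}{120z^2}+O^*\big(15\eta^3+2\eta^3+\tfrac32\eta^3+\tfrac32\eta^4\big).$$
The error is at most $19\eta^3$, and (10) gives the lemma. ∎

### 6.3. The contradiction

By (7) and Lemma 7,
$$X=\rho\left(\frac{23s(s-1)}{120z}+O^*\Big(\frac{19s^3}{z^2}\Big)\right)+W.$$
Since $19\rho<14$, the lower bound in (9) gives $X>0$. Since $\frac8{15}\big(\frac{23}{120}+19\eta\big)<\frac14$, the upper bound in (9) gives
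$$0<LX<\frac{Ls^2}{4z}+\frac{2es\,3^{e-2}L}{z^2}.$$

If $e=5$, then $L=60$ and $z>256$, so
$$LX<\frac{60}{256}+\frac{32400}{65536}<1.$$

If $e\ge7$, then $L<3^e$ and (6) give
$$LX<\frac{s^2}2\Big(\frac34\Big)^e+\frac{8es}9\Big(\frac9{16}\Big)^e.$$
At $e=7$ the two terms are less than $0.61$ and $0.34$. When $s\ge3$ increases by one, the first term is multiplied by at most $\frac{16}9\cdot\frac9{16}=1$. The second is multiplied by at most $\frac43\cdot\frac97\cdot\frac{81}{256}<1$. So $LX<1$ for every odd $e\ge7$.

In all cases $0<LX<1$, contradicting (8). We have proved the following.

**Proposition 8.** *A tight binary orthogonal array of strength $2e\ge4$ with $n$ columns has $n=2e+1$ or $(n,e)=(23,3)$.*

## 7. Proofs of the main results

*Proof of the Theorem.* The listed codes have dual distances $t+1$, $7$ and $8$, respectively. They are therefore orthogonal arrays of the stated strengths [10], and their sizes equal the Rao bound.

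Conversely, let $C$ be tight of strength $t\ge4$. If $t$ is even, Proposition 8 determines $n$. If $t=2e+1$, keep the rows with a given symbol in a given column, and delete that column. The result is a tight array of strength $2e$ with $n-1$ columns. So in all cases $n=t+1$, or $(n,t)$ is $(23,6)$ or $(24,7)$.

For odd $t$, any two rows either lie in a common such subarray or are at distance $n$. By Lemma 1, in all cases the rows are distinct and all distances are even.

If $n=t+1$, then $N=2^{n-1}$, so $C$ is equivalent to the even-weight code.

For $(n,e)=(23,3)$, the zeros of $\Psi$ are $8,12,16$. So if $(n,t)=(24,7)$, then $C$ is a code of length 24 with 4096 words and minimum distance 8. If $(n,t)=(23,6)$, the same holds for $\{\pm(u,1):u\in C\}$. Delsarte and Goethals [4] proved that every such code is equivalent to the extended Golay code. Shortening that code gives the dual of the Golay code. ∎

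*Proof of Corollary A.* Combine the Theorem with the results for $q\ge3$ stated in §1. The two ternary parameter sets are realized by the duals of the ternary Golay code and of its extension. ∎

*Proof of Corollary B.* Let $C\subseteq\{\pm1\}^n$ be such a code. Choose a polynomial $\sum_{l\le e}f_lK_l$ that equals 1 at 0 and vanishes at the nonzero distances of $C$. With $H$ as in Lemma 1, this says that $H\Delta H^{\mathsf T}=I$, where $\Delta=\operatorname{diag}(f_{|S|})$.

Since $H$ is square, $H^{\mathsf T}H=\Delta^{-1}$ is diagonal. Every nonempty set of at most $2e$ coordinates is the symmetric difference of two distinct sets of size at most $e$. Hence $\sum_{u\in C}\chi_S(u)=0$ for $1\le|S|\le2e$. So $C$ is a tight array of strength $2e$, and Proposition 8 applies. The converse follows from the Theorem and Lemma 1(a). ∎
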